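\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pd}{\mathbb P}
\newcommand{\Ed}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\one}{\mathbf 1}

\title[The critical growth rate of the TBRW]{Tree Builder Random Walk: the exact critical growth rate, the rate of escape and the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk attaches a leaf to its position with probability $p_n$ at step $n$, and moves as a simple random walk on the tree it has built. We find the exact point at which it changes from recurrent to transient. There is an explicit constant $c_*\approx0.175$ such that, for every non-increasing sequence $p_n$, the walker is almost surely recurrent if $\limsup p_n\log n<c_*$ and almost surely transient if $\liminf p_n\log n>c_*$. If $p_n\sim c/\log n$ with $c>c_*$, its distance from the root is $n^{1-c_*/c+o(1)}$. For constant $p$ its speed is $e^{-(c_*+o(1))/p}$ as $p\to0$. We also show that the speed is not monotone in the law of the number of leaves: adding leaves can slow the walker down by an arbitrarily large factor.
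\end{abstract}

\maketitle

\section{Introduction}

The Tree Builder Random Walk (TBRW) of Iacobelli, Ribeiro, Valle and Zuazn\'abar \cite{IRVZ} moves on a tree that grows only at the position of the walker. If a leaf can be added at every step with probability bounded away from zero, the walker is ballistic \cite{FIORR,IRVZ}. If these probabilities are summable, the tree stops growing and the walker is recurrent. The last question of \cite{IRVZ} asks which regimes occur in between. In this paper we find the exact boundary between recurrence and transience, and the rate of escape beyond it.

\subsection{The model}

Let $T_0$ be a finite tree with at least one edge and let $X_0$ be one of its vertices. The \emph{environment} is a sequence $\xi_1,\xi_2,\dots$ of independent non-negative integer random variables. Step $n$ consists of two operations.
\begin{enumerate}
\item The walker jumps to a uniformly chosen neighbor $X_n$ of $X_{n-1}$ in $T_{n-1}$.
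\item The tree $T_n$ is obtained by attaching $\xi_n$ leaves to $X_n$.
\end{enumerate}
This is the model of \cite{IRVZ} with step parameter $s=1$, the leaves of time $0$ being counted in $T_0$. We take $X_0$ as the root. We write $|v|$ for the distance from $v$ to the root, $H_n$ for the height of $T_n$, and $|T|$ for the number of vertices of $T$. Some papers put a self-loop on $T_0$. It can be treated as one more initial edge and does not affect the proofs.

The walker is \emph{recurrent} if almost surely it visits every vertex of $\bigcup_nT_n$ infinitely often, and \emph{transient} if almost surely $|X_n|\to\infty$.

\subsection{Environment conditions}

Except in Section~\ref{sec:mono}, we assume
\begin{equation}\tag{D}\label{D}
\xi_n\sim\Ber(p_n),\qquad p_1\ge p_2\ge\cdots.
\end{equation}
Engl\"ander, Iacobelli and Ribeiro \cite{EIR} proved recurrence for $p_n=n^{-\gamma}$ with $\gamma>1/2$ and conjectured transience for $\gamma<1/2$. The conjecture is restated in \cite{EIPR}, where the tree is coupled with the Barab\'asi--Albert tree for $\gamma\in(2/3,1]$. We know of no earlier transience result under \eqref{D} with $p_n\to0$.

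If the $\xi_n$ are i.i.d.\ with law $Q\ne\delta_0$, then $|X_n|/n$ converges almost surely to a constant $v(Q)>0$ \cite{FIORR,R}. We write $v(p)=v(\Ber(p))$. This function is analytic on $(0,1]$ \cite{AR}.

\subsection{Main results}

Let $u=0.7388\ldots$ be the solution of $2u=1+e^{-u}$, and set
\[
c_*=2u-1+\log u\approx0.175 .
\]

\begin{theorem}[The critical growth rate]\label{thm:main}
Assume \eqref{D}. For every initial state:
\begin{enumerate}
\item[(i)] if $\limsup_n p_n\log n<c_*$, the walker is recurrent;
\item[(ii)] if $\liminf_n p_n\log n>c_*$, the walker is transient.
\end{enumerate}
\end{theorem}

In particular $p_n=n^{-\gamma}$ gives recurrence for every $\gamma>0$, contrary to the conjecture. Above the critical point there is a family of zero-speed regimes in which every exponent in $(0,1)$ occurs.

\begin{theorem}[Rate of escape]\label{thm:rate}
Assume \eqref{D} and $p_n\log n\to c\in(0,\infty)$. If $c>c_*$, then almost surely
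\[
\lim_{n\to\infty}\frac{\log|X_n|}{\log n}=\lim_{n\to\infty}\frac{\log H_n}{\log n}=1-\frac{c_*}{c}.
\]
Almost surely, $H_n=n^{o(1)}$ if $c=c_*$, and $H_n=O(\log n)$ if $c<c_*$.
\end{theorem}

\begin{theorem}[The speed]\label{thm:speed}
We have $\lim_{p\to0}p\log v(p)=-c_*$.
\end{theorem}

For i.i.d.\ environments, transience is monotone in the leaf law \cite[Section 2.2]{BCCLS}. The speed is not.

\begin{theorem}[More leaves can slow the walker]\label{thm:mono}
For every small enough $p$ there is a finitely supported law $Q$ that stochastically dominates $\Ber(p)$ and satisfies $v(Q)\le e^{-0.04/p}\,v(p)$.
\end{theorem}

Let us explain where $c_*$ comes from. Each new edge is born at a crossing of an older one, so the edges have a genealogy. The \emph{age} of an edge is the local time that its upper endpoint has gained since its birth. For constant small $p$, the square roots of the ages form a branching random walk. Near the position $y/p$ its Laplace transform is approximately $yF(\theta)$, where
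\[
F(\theta)=\frac2\theta\bigl(1+e^{\theta^2/4}\bigr),\quad\theta>0,\qquad F(0)=\infty.
\]
The function $F$ decreases up to $\theta_*=2\sqrt u$ and increases afterwards. Put $y_*=1/F(\theta_*)\approx0.278$, so that $\theta_*y_*=e^{-u}\approx0.4777$. For $0<y\le y_*$ let $\theta(y)$ be the smaller root of $yF(\theta)=1$. Above $y_*$ the branching random walk can survive. Below $y_*$ it typically dies out after producing about $\exp(p^{-1}\int_0^y\theta(s)ds)$ edges. So the walker must build about $e^{c_*/p}$ edges in order to advance, because
\begin{equation}\label{cstar}
\int_0^{y_*}\theta(y)\,dy=\theta_*y_*-\int_0^{\theta_*}\frac{d\theta}{F(\theta)}=e^{-u}-\int_0^u\frac{ds}{1+e^s}=c_* .
\end{equation}

The main difficulty is that, at the critical scale, $p_n$ changes by a constant factor during the construction of one such subtree. Theorem~\ref{thm:mono} shows that the extra leaves of earlier times could form traps. For transience we introduce an effective age that combines local times gained at different growth rates. For recurrence we show that the subtrees left behind by the walker have a small total chance of delaying it. We then turn this into a bound on the Gaussian free field of the whole tree.

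A branching description of the local times of the TBRW was first used by Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS} for the biased model, following the method of \cite{KKS}. Our clocks are a form of Rubin's construction \cite{Davis}. The formula for $y_*$ is the classical speed criterion for branching random walks \cite{Biggins}. The comparison of local times on a tree with the free field is familiar from work on cover times \cite{Ding,BK}.

Section~\ref{sec:gen} introduces the genealogy and Section~\ref{sec:height} bounds the height. Sections~\ref{sec:rec} and~\ref{sec:trans} treat recurrence and transience. Section~\ref{sec:speed} deals with the speed, and Section~\ref{sec:final} lists open questions.

\section{The genealogy of the edges}\label{sec:gen}

\subsection{Clocks}

An edge $e$ has an upper endpoint $e^-$, closer to the root, and a lower endpoint $e^+$. When we restart the process at a later time, we re-root it at the walker.

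Each edge carries independent \emph{data}: two rate-one Poisson processes with points $\alpha_e(1)<\alpha_e(2)<\cdots$ and $\beta_e(1)<\beta_e(2)<\cdots$, and uniform variables $U_e(k,\downarrow)$, $U_e(k,\uparrow)$ on $[0,1]$, for $k\ge1$. Put $\beta_e(0)=0$. The walker waits at vertices, and the \emph{local time} of a vertex is the total time spent there. The \emph{age} of $e$ is the local time gained by $e^-$ since the birth of $e$.

The walker crosses $e$ downward when the age of $e$ reaches a point of $\alpha_e$. It crosses $e$ upward when the local time of $e^+$ reaches a point of $\beta_e$. If step $m$ is the $k$-th crossing of $e$ in direction $*\in\{\downarrow,\uparrow\}$, a leaf is attached to $X_m$ exactly when $U_e(k,*)\le p_m$. The new edge gets the label $(e,k,*)$ and is a downward or upward \emph{offspring} of $e$. By lack of memory, the jumps form a TBRW.

We give independent data to all labels, whether or not they are ever born. The \emph{progeny} of $e$ consists of $e$, its offspring, their offspring, and so on. The walk before the birth of $e$ does not use the data of its progeny.

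\begin{lemma}\label{lem:crude}
For every $A$ there is $C$ with the following property. Let $n\ge3$, let $p_m\ge q$ for $m\le n$, and put $\ell=Cq^{-1}\log n$. From any initial state, with probability at least $1-n^{-A}$, the following hold up to step $n$.
\begin{enumerate}
\item[(a)] For every vertex $v$, its local time and $\sum_{m:X_m=v}1/\deg_{T_m}(v)$ are at most $\ell$. Every edge is crossed at most $\ell$ times.
\item[(b)] There is no sequence of $\ell$ born edges in which each is an upward offspring of the previous one.
\item[(c)] $|X_n|\ge\max_{m\le n}|X_m|-C\ell\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each arrival at $v$ creates a leaf with probability at least $q$. By Chernoff's bound, outside an event of probability $n^{-A-3}$, the degree at the $i$-th visit is at least $qi/2$ for all $i\ge C_1q^{-1}\log n$. The sum in (a) is then $O(q^{-1}\log n)$. Let $Z$ be the holding time at a visit to $v$, or the indicator of leaving along a given edge. Given the past, $\Ed e^{Z/2}\le e^{1/\deg(v)}$. The exponential Markov inequality therefore gives bounds of the same order for the local time and the crossings. Apply this from the first visit to each vertex and the first crossing of each edge. A union bound proves (a) with some $\ell_0=O(q^{-1}\log n)$ in place of $\ell$.

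The edges in (b) share their upper endpoint, so the $\alpha$-points at which they are born add up to at most $\ell_0$. The expected number of such sequences of $k$ labels following a given edge is $\ell_0^k/k!$. This is at most $2^{-k}$ for $k\ge6\ell_0$, which proves (b).

For (c), consider the path from $X_m$ to its ancestor at distance $B$. The steps along this path after time $m$ form a simple random walk reflected at $X_m$, and under (a) there are at most $B\ell$ of them. By Hoeffding's maximal inequality they reach the ancestor with probability at most $2e^{-B/(2\ell)}$.
\end{proof}

\subsection{Types}\label{sec:types}

Fix $K\ge1$ and $\epsilon>0$, and put $q_j=(1+\epsilon)^{K-j}q$ for $1\le j\le K$. Think of time as divided into $K$ consecutive \emph{windows}, possibly empty, with $q_j\le p_m\le(1+\epsilon)q_j$ in the $j$-th. Asymptotics are as $q\to0$ with the other parameters fixed.

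A \emph{type} is a vector $x\in[0,\infty)^K$, and $|x|=\sum_jx_j$. Cut $(0,|x|]$ into consecutive right-closed intervals of lengths $x_1,\dots,x_K$. Let $j(s)$ be the index of the interval containing $s$. Let $x^s$ list the lengths of the parts of the intervals that lie after $s$.

If $e$ has type $x$ and $s=\alpha_e(k)\le|x|$, we give $(e,k,\uparrow)$ the type $x^s$. We give $(e,k,\downarrow)$ the type whose $j$-th coordinate is
\[
\sum_{i\ge k}\bigl(\beta_e(i)-\beta_e(i-1)\bigr)\one\{\alpha_e(i)\le|x|,\ j(\alpha_e(i))=j\}.
\]
Such an offspring is \emph{sure} if $U_e(k,*)\le q_{j(s)}$, and \emph{possible} if $U_e(k,*)\le(1+\epsilon)q_{j(s)}$. Iterating with sure offspring defines the \emph{sure progeny} of $(e,x)$, a multitype branching process.

The following facts are checked by induction over generations.
\begin{enumerate}
\item[(F1)] Suppose that at the end of each window the walker is below no edge of the progeny of $e$. Let $x_j$ be the age gained by $e$ in window $j$. Then the $k$-th crossings of $e$ in both directions occur in window $j(\alpha_e(k))$. Throughout the born progeny, types are the ages gained in the windows, every sure offspring is born, and every born offspring is possible.
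\item[(F2)] Let $K=1$. If $p_m\ge q$ until the age of $e$ reaches $a$, then the sure progeny of $(e,a)$ has been born by that moment. If $p_m\le q$, then the born progeny is contained in the sure progeny of $(e,a)$ as long as the age of $e$ is at most $a$.
\end{enumerate}

Let $x\ne0$ have first non-zero coordinate $j$. Define a random type $\Gamma x$ with independent coordinates: the $i$-th is a sum of $\mathrm{Poisson}(x_i)$ standard exponentials, plus one more if $i=j$. For $\lambda_i<1$,
\begin{equation}\label{laplace}
\Ed\, e^{\lambda\cdot(\Gamma x-x)}=\frac1{1-\lambda_j}\exp\sum_i\frac{x_i\lambda_i^2}{1-\lambda_i}.
\end{equation}
The expected sum of a function $\psi\ge0$ over the types of the sure offspring is
\begin{equation}\label{mean}
\cM\psi(x)=\int_0^{|x|}q_{j(s)}\bigl(\psi(x^s)+\Ed\psi(\Gamma x^s)\bigr)ds .
\end{equation}
For the possible offspring it is $(1+\epsilon)\cM\psi(x)$.

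Let $\cN,\cN'$ be independent $N(0,1/2)$ variables. For $K=1$, $\sqrt{\Gamma a}$ has the law of $|\sqrt a+\cN+i\cN'|$. Hence
\begin{equation}\label{gauss}
\begin{gathered}
\sqrt{\Gamma a}-\sqrt a\ \text{ has Gaussian tails uniformly in $a$,}\\
\text{and converges in law to $\cN$ as $a\to\infty$.}
\end{gathered}
\end{equation}
The same holds if the extra exponential is omitted.

\subsection{The effective age}

Fix $y_+>y_*$. Define $R_K(x)=\sqrt{x_K}$ and
\[
R_j(x)^2=x_j+\Bigl(R_{j+1}(x)-\frac{y_+}{q_{j+1}}+\frac{y_+}{q_j}\Bigr)_+^2 .
\]
If $j$ is the first non-zero coordinate of $x$, put
\[
Y(x)=q_jR_j(x),\qquad d(x)=y_+/q_j-R_j(x).
\]
For $K=1$ this is simply $d(a)=y_+/q-\sqrt a$.

The map $g(z)=(\sqrt z-\delta)_+^2$ is convex and $C^1$, with $0\le g'\le1$ and $zg'^2=g$. By induction, $R_j^2$ is convex and $C^1$, and
\begin{equation}\label{grad}
0\le\partial_iR_j^2\le1,\qquad\partial_jR_j^2=1,\qquad\sum_ix_i(\partial_iR_j^2)^2=R_j^2 .
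\end{equation}
The triangle inequality gives $\sqrt{|x|}-y_+/q\le R_j(x)\le\sqrt{|x|}$ when $x_i=0$ for $i<j$. The function $s\mapsto d(x^s)$ is non-decreasing. Inside the intervals its derivative is $q_{j(s)}/(2Y(x^s))$, and it can jump only when $Y(x^s)$ tends to $0$.

Define a measure $\mu_y$ on $\R$ by
\begin{equation}\label{mu}
\int f\,d\mu_y=\int_0^\infty\Bigl(f\bigl(-\tfrac{\tau}{2y}\bigr)+\Ed f\bigl(\cN-\tfrac{\tau}{2y}\bigr)\Bigr)d\tau .
\end{equation}
Then $\int e^{\theta t}\mu_y(dt)=yF(\theta)$. For a function $w$ on $\R$ we also write $w(x)$ for $w(d(x))$.

\begin{lemma}\label{lem:branch}
Let $J$ be $\R$ or $(0,\infty)$. Let $\mathcal K\subset(0,y_+]\times[0,\infty)$ be a compact set on which $\int_Je^{\theta t}\mu_y(dt)>1$. There are $\Delta,\gamma,w_0>0$ such that the following holds for small $q$. Let $(y,\theta)\in\mathcal K$ and $Y(x)\ge y$. Let $w:\R\to[0,w_0]$ be non-increasing, with
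\[
w(d(x)-t)\ge(1-\gamma)e^{\theta t}w(d(x))\quad\text{for }t\in J\cap[-\Delta,\Delta].
\]
Then, summing over the types $x'$ of the sure offspring of an edge of type $x$,
\[
\Ed\exp\Bigl(-\sum w(x')\Bigr)\le e^{-(1+\gamma)w(x)} .
\]
\end{lemma}

\begin{proof}
Let $f(t)=e^{\theta(t\wedge\Delta)}\chi(t)$, where $\chi(t)=1\wedge(t+\Delta)_+$ if $J=\R$, and $\chi(t)=1\wedge\Delta t_+$ otherwise. By monotone convergence and compactness we can fix $\Delta$ and $\gamma\le1/4$ so that the right side of \eqref{mu}, restricted to $\tau\le\Delta$, is at least $1+5\gamma$ on $\mathcal K$.

Keep only the sure offspring born at points $s$ with $\tau(s):=\int_0^sq_{j(s')}ds'\le\Delta$. Their number is a sum of two $\mathrm{Poisson}(\Delta)$ variables, since $|x|\ge(y/q_1)^2$. As $y\le y_+$ and the $q_j$ decrease, $q_{j(s)}d(x)\le y_+-y$. Thus $Y(x^s)\ge y-o(1)$ as long as $d(x^s)-d(x)$ is bounded. It follows that
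\[
d(x^s)-d(x)\le\tau(s)/(2y)+o(1)
\]
for all these $s$. By convexity, with $j=j(s)$,
\[
R_j^2(\Gamma x^s)\ge R_j^2(x^s)+\nabla R_j^2(x^s)\cdot(\Gamma x^s-x^s).
\]
By \eqref{laplace} and \eqref{grad}, the last term divided by $R_j(x^s)$ converges in law to $N(0,2)$, uniformly as $R_j(x^s)\to\infty$. So $d(x^s)-d(\Gamma x^s)$ is bounded below by a variable converging in law to $\cN$.

Let $S$ be the sum of $f(d(x)-d(x'))$ over the offspring we kept. The function $f$ is bounded, Lipschitz and non-decreasing. So \eqref{mean} gives $\Ed S\ge1+4\gamma$ for small $q$, and $\Ed S^2$ is bounded. Since $\sum w(x')\ge(1-\gamma)w(x)S$, the expectation in the statement is at most $1-(1+2\gamma)w(x)+Cw(x)^2$. Take $w_0=\gamma/C$.
\end{proof}

\subsection{One window}

In this subsection $K=1$. Given $\eta\in(0,c_*)$, color each edge \emph{red}, independently of everything else, with probability
\[
\zeta=e^{-(c_*-\eta)/q}.
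\]
Say that $(e,a)$ is \emph{fertile} if its sure progeny is infinite or contains a red edge other than $e$. Let $\rho(a)$ be the probability of this event.

\begin{lemma}\label{lem:large}
There are $y_1\in(c_*/\theta_*,y_*)$ and $w_1\in(0,1)$ such that, for small $q$,
\[
\rho(a)\ge w_1\min\bigl\{1,e^{\theta_*(\sqrt a-y_1/q)}\bigr\}\qquad\text{for all }a\ge1 .
\]
\end{lemma}

\begin{proof}
By \eqref{cstar} we can choose $0<y_0<y_1<y_*$ with $\theta_*y_1>c_*$, and a continuous function $h\ge0$ supported in $[y_0,y_1]$, with $h(y)<\theta(y)$ there and $\int h>c_*-\eta/2$. Apply Lemma~\ref{lem:branch} with $J=\R$ and $\mathcal K=\{(y,h(y)):y_0/2\le y\le y_1\}$ to the function
\[
w(a)=w_0\exp\Bigl(-\frac1q\int_{q\sqrt a}^\infty h\Bigr)\one\{a\ge1\}.
\]
Here we take $y=q\sqrt a\wedge y_1$ and use the uniform continuity of $h$. For $q\sqrt a\ge y_0/2$ we obtain
\[
\Ed\Bigl[e^{-\sum w(a')};\ \text{no sure offspring is red}\Bigr]\le e^{-w(a)} .
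\]
For smaller $a\ge1$ the left side is at most $e^{-q\zeta}$, which is at most $e^{-w(a)}$. For $a<1$ the inequality is trivial. Iterating it over generations gives $1-\rho\le e^{-w}$. The claim follows because $h\le\theta_*$.
\end{proof}

\begin{lemma}\label{lem:small}
For $y<y_*$ there is $\kappa<1$ such that, for small $q$ and all $a$ and $D$, the sure progeny of $(e,a)$ reaches generation $D$ with probability at most $e^{\theta_*\sqrt a}\bigl(\kappa^D+e^{-\theta_*y/q}\bigr)$.
\end{lemma}

\begin{proof}
Let $\psi(a)=e^{\theta_*\sqrt a}$, so that $\int_0^a\psi\le2\sqrt a\,\psi(a)/\theta_*$. By \eqref{mean} and \eqref{gauss}, uniformly for $\sqrt a\le y/q$,
\[
\cM\psi(a)\le(yF(\theta_*)+o(1))\psi(a)\le\kappa\psi(a).
\]
Stop each line of descent at its first type with $\sqrt a>y/q$. The expected number of stopped edges is at most $\psi(a)e^{-\theta_*y/q}$. The expected number of remaining edges in generation $D$ is at most $\kappa^D\psi(a)$.
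\end{proof}

\section{The height of the tree}\label{sec:height}

\begin{proposition}\label{prop:slow}
Let $\eta\in(0,c_*)$ and $A>0$. There are $\epsilon,C>0$ such that the following holds for small $q$. Suppose that $n\le e^{(c_*-\eta)/q}$ and $q\le p_m\le(1+\epsilon)q$ for $m\le n$. Then from any initial state, with probability at least $1-e^{-A/q}$, every vertex of $T_n$ is within distance $C/q$ of $T_0$.
\end{proposition}

\begin{proof}
We may take $n=\lfloor1/\zeta\rfloor$. By Lemma~\ref{lem:crude}, outside an event of probability $e^{-2A/q}$, all ages are at most $\ell=O(q^{-2})$. Given the walk, no red edge is born with probability at least $1/4$. An edge of generation $D$ lies within distance $D$ of $T_0$. So it is enough to bound the probability of the event $E$ that all ages are at most $\ell$, no red edge is born, and there are born edges $f_0,\dots,f_D$, each an offspring of the previous one. There are at most $n$ choices for $f_0$. We fix one at its birth and sum over the labels of the others.

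Let $a_i$ be the age of $f_i$ when $f_D$ is born. These ages can be computed backward from $a_D=0$. With $\alpha=\alpha_{f_i}$ and $\beta=\beta_{f_i}$,
\[
a_i=\begin{cases}\alpha(k)+a_{i+1}&\text{if }f_{i+1}=(f_i,k,\uparrow),\\ \alpha(k+N)&\text{if }f_{i+1}=(f_i,k,\downarrow),\end{cases}
\]
where $N$ is the number of points of $\beta$ in $(\beta(k-1),\beta(k-1)+a_{i+1}]$. We use this recursion to define $a_i$ for every sequence of labels. Then $a_{i+1}$ is independent of the data of $f_i$.

Take $y_1$ from Lemma~\ref{lem:large}, fix $y_2\in(y_1,y_*)$, and put $A_j=(y_j/q)^2$ for $j=1,2$. Call $k'$ \emph{active} for $f_i$ if $\alpha(k')\le A_2-A_1$, $U_{f_i}(k',\uparrow)\le q$, and $(f_i,k',\uparrow)$ with type $A_1$ is fertile. The number of active indices is Poisson with mean at least $w_1(y_2^2-y_1^2)/q$. So the event $S$ that there is at most one has probability at most $e^{-c/q}$, for some $c>0$.

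Let $S_i\subset S$ be the event that no index is active, except possibly the one that labels $f_{i+1}$. It does not involve the progeny of $f_{i+1}$. On $E$, if $a_i>A_2$, then the offspring at an active index would have reached age $A_1$, which is impossible by (F2). Hence on $E$ each $i<D$ satisfies
\begin{equation}\label{line}
U_{f_i}(k,*)\le(1+\epsilon)q,\qquad a_i\le\ell,\qquad\text{and}\quad a_i\le A_2\text{ or }S_i\text{ holds}.
\end{equation}

Let $g(a)=e^{-\theta_*\sqrt a}$. We claim that for small $\epsilon$ there is $\kappa<1$ such that, given $a_{i+1}=a\le\ell$,
\begin{equation}\label{back}
\sum_{k,*}\Ed\bigl[g(a_i);\ \eqref{line}\bigr]\le\kappa g(a).
\end{equation}
Let $Z=\alpha(N)$, with $\alpha(0)=0$. This is a sum of $\mathrm{Poisson}(a)$ exponentials. The part of \eqref{back} with $a_i\le A_2$ is at most
\[
(1+\epsilon)q\Bigl(\int_{a\wedge A_2}^{A_2}g+\Ed\int_{Z\wedge A_2}^{A_2}g\Bigr).
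\]
We have $\int_z^\infty g=2\theta_*^{-1}(\sqrt z+\theta_*^{-1})g(z)$. By \eqref{gauss}, $\Ed g(Z)/g(a)\to e^{\theta_*^2/4}$ as $a\to\infty$. For bounded $a$ the display is $O(q)$. It is therefore at most $(1+\epsilon)(y_2/y_*+o(1))g(a)$, uniformly in $a$. By the Cauchy--Schwarz inequality and \eqref{gauss}, the remaining part is at most
\[
\Bigl(\sum_{k,*}\Ed g(a_i)^2\Bigr)^{1/2}\Bigl(2\Ed\bigl[\#\{k:\alpha(k)\le\ell\};S\bigr]\Bigr)^{1/2}\le C\ell e^{-c/(4q)}g(a).
\]
This proves \eqref{back}. Iterating it and using $g(a_0)\ge g(\ell)$, we get $\Pd(E)\le ne^{\theta_*\sqrt\ell}\kappa^D$. Take $D$ to be a large multiple of $1/q$.
\end{proof}

\begin{corollary}\label{cor:height}
Assume \eqref{D}, $p_n>0$ and $\limsup p_n\log n<c_*$. There is a constant $C$ such that almost surely $H_n\le C/p_n$ for all large $n$.
\end{corollary}

\begin{proof}
Choose $\eta$ with $p_n\log n\le c_*-\eta$ for large $n$. For $q=(1+\epsilon)^{-j}$ with $j$ large, the times $m$ with $q\le p_m<(1+\epsilon)q$ form an interval of length at most $e^{(c_*-\eta)/q}$. Apply Proposition~\ref{prop:slow} to each interval, use the Borel--Cantelli lemma, and sum the geometric series.
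\end{proof}

\section{Below the critical rate: recurrence}\label{sec:rec}

We prove Theorem~\ref{thm:main}(i). We may assume that $p_n>0$ for all $n$, and that $p_n\log n\le c_*-\eta$ for large $n$. Fix a large $n$ and put
\[
q=p_n,\qquad H=C/q,\qquad b=q^{-1/4},
\]
with $C$ from Corollary~\ref{cor:height}. Then $p_m\ge q$ for $m\le n$, $p_m\le q$ for $m\ge n$, and $n\zeta\le1$. In this section $K=1$, and $T^v$ is the subtree of $T$ formed by $v$ and the vertices below it.

\subsection{Local times and the free field}

Let $T$ be a finite rooted tree, and start its clocks with the walker at the root. Given $t>0$, put $L(\mathrm{root})=t$ and $L(e^+)=\beta_e(k)$, where $k$ is the number of points of $\alpha_e$ in $[0,L(e^-)]$. These are the local times on $T$ when the local time of the root reaches $t$, if it ever does.

Given $L(e^-)$, the variable $L(e^+)$ is a sum of $\mathrm{Poisson}(L(e^-))$ exponentials. This is the time-one transition of the squared Bessel diffusion $dL=\sqrt{2L}\,dW$; see \cite[Lemma 7.7]{BK}. So we can realize the law of $L$ with independent Brownian motions $W_e$ on the edges, by solving
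\begin{equation}\label{sde}
d\sqrt L=\frac{dW_e}{\sqrt2}-\frac{ds}{4\sqrt L}
\end{equation}
until absorption at $0$. The \emph{free field} $\phi$ on $T$ vanishes at the root and has increments $W_e(1)/\sqrt2$. By \eqref{sde},
\begin{equation}\label{dom}
\sqrt{L(v)}\le\sqrt t+\phi(v)\qquad\text{whenever }L(v)>0 .
\end{equation}

Consider a property of the sure progeny of $(e,a)$ that has probability $\chi(a)$. Let $E_e$ be the event that $(e,L(e^-))$ has this property, and let $S=\sum_{e\in T}\chi(L(e^-))$. List the edges of $T$ so that each comes after those above it. Given the data of the earlier edges and their progenies, $E_e$ has probability $\chi(L(e^-))$. Summing up to the first success gives $\Ed[S;\text{no }E_e\text{ occurs}]\le\Pd(\bigcup E_e)$. Stopping before the partial sum of $S$ exceeds $\delta$ gives an upper bound. Together, for every $\delta>0$,
\begin{equation}\label{comp}
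\tfrac12\Ed[1\wedge S]\le\Pd\Bigl(\bigcup_eE_e\Bigr)\le\delta+\Pd(S>\delta).
\end{equation}

Let $\pi(T)$ be the probability that some $(e,L(e^-))$, with $e\in T$, is fertile when $t=4b^2$. For a single vertex, $\pi=0$.

\subsection{The subtrees left behind}

\begin{lemma}\label{lem:left}
With probability tending to one, $H_n\le H$ and $\sum_{v\in T_n}\pi(T_n^v)\le e^{6b^2}$.
\end{lemma}

\begin{proof}
Take $\ell=O(q^{-2})$ from Lemma~\ref{lem:crude}, with $A=1$. Let $\sigma$ be the minimum of $n$ and the first time at which the height exceeds $H$ or one of the sums in Lemma~\ref{lem:crude}(a) exceeds $\ell$. With probability tending to one, $\sigma=n$ and $H_n\le H$.

Let $\mathcal V$ be the union of the paths from the root to $X_\sigma$ and to the upper endpoints of the red edges born by time $\sigma$. Since $n\zeta\le1$, we have $\Ed|\mathcal V|\le2(H+2)$.

Suppose $m<\sigma$ and $X_m=v$ is not the root, and restart the clocks. With conditional probability $e^{-4b^2}\pi(T_m^v)$, the edge above $v$ does not ring during the next $4b^2$ units of local time at $v$, and the event defining $\pi(T_m^v)$ occurs. By (F2), the walker then stays in the subtree of $v$ until a red edge is born there or until time $\sigma$. In both cases $v\in\mathcal V$.

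The walker moves to the parent of $v$ with probability $1/\deg_{T_m}(v)$. Therefore
\begin{align*}
\Ed\sum_{m<\sigma}\pi(T_m^{X_m})\one\{|X_{m+1}|<|X_m|\}
&\le e^{4b^2}\,\Ed\sum_{m<\sigma}\frac{\one\{X_m\in\mathcal V\}}{\deg_{T_m}(X_m)}\\
&\le2e^{4b^2}\ell(H+2).
\end{align*}
Let $v\in T_n$ be a vertex that is not a leaf, not in $T_0$, and not on the path to $X_n$. It has been visited, and its subtree has not changed since the last jump from $v$ to its parent. So on $\{\sigma=n\}$ the term $\pi(T_n^v)$ appears in the sum on the left. The other vertices contribute at most $|T_0|+H+1$ in total. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:free}
Let $T$ have height at most $H$, at most $2e^{c_*/q}$ vertices, and $\sum_v\pi(T^v)\le e^{6b^2}$. Then, with probability $1-o(1)$ uniformly in $T$,
\[
\sum_{e\in T}e^{\theta_*\phi(e^-)}\le e^{(\theta_*y_1+o(1))/q}.
\]
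\end{lemma}

\begin{proof}
Call an edge $e$ of $T^v$ \emph{good for $v$} if $\phi(v')-\phi(v)\ge(|v'|-|v|)/(4b)$ for every $v'$ on the path from $v$ to $e^-$. Put
\[
\Sigma_v=\sum_{e\text{ good for }v}1\wedge\exp\theta_*\Bigl(\phi(e^-)-\phi(v)-\frac H{4b}-\frac{y_1}q\Bigr).
\]
We first show that, with $C_0=4/w_1$,
\begin{equation}\label{sigma}
\Ed[1\wedge\Sigma_v]\le C_0\,\pi(T^v).
\end{equation}
Given $\phi$, the Brownian bridges along a given path all stay within $b/2$ of zero with probability at least $1/2$. Let $\Sigma_v'$ be the part of $\Sigma_v$ that comes from such paths. Then $\Ed[1\wedge\Sigma_v']\ge\frac12\Ed[1\wedge\Sigma_v]$, because $1\wedge\Sigma_v'\ge(1\wedge\Sigma_v)\Sigma'_v/\Sigma_v$.

Start \eqref{sde} at $v$ from $\sqrt L=2b$. While $\sqrt L\ge b$, its drift is at least $-1/(4b)$. So along the path to an edge counted in $\Sigma_v'$ it stays above $b$, and $\sqrt{L(e^-)}\ge\phi(e^-)-\phi(v)-H/(4b)$. Lemma~\ref{lem:large} and \eqref{comp} now give \eqref{sigma}.

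List the vertices of $T$ in depth-first order. Cut the list greedily into $O(e^{6b^2})$ intervals $\mathcal I$, each of which is a single vertex or has $C_0\sum_{v\in\mathcal I}\pi(T^v)\le1/2$. Let $\mathcal S$ be the union of the paths from the root to the first vertices of the intervals. For $v\in\mathcal I\setminus\mathcal S$, let $a(v)$ be the highest vertex outside $\mathcal S$ on the path from the root to $v$. An ancestor of $v$ that precedes $\mathcal I$ is an ancestor of the first vertex of $\mathcal I$. So the path from $a(v)$ to $v$ lies in $\mathcal I$. Whenever the sum is non-empty, define
\[
G_{\mathcal I}=\frac1{\theta_*}\log\sum_{e:\,e^-\in\mathcal I\setminus\mathcal S}e^{\theta_*(\phi(e^-)-\phi(a(e^-)))} .
\]
For each edge $e$ in this sum, let $v$ minimize $\phi(v)-|v|/(4b)$ on the path from $a(e^-)$ to $e^-$. Then $v\in\mathcal I$, the edge $e$ is good for $v$, and $\phi(v)\le\phi(a(e^-))+H/(4b)$. Put $r=y_1/q+H/(2b)$. It follows that $G_{\mathcal I}\ge r$ implies $\sum_{v\in\mathcal I}\Sigma_v\ge1$. By \eqref{sigma}, this has probability at most $1/2$.

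The variable $G_{\mathcal I}$ is a $\sqrt{H/2}$-Lipschitz function of independent standard Gaussians. Gaussian concentration about the median \cite{Ledoux} gives $\Pd(G_{\mathcal I}\ge r+z)\le e^{-z^2/H}$. Take $z=q^{-7/8}$, so that $z^2/H\gg b^2$. By union bounds, with probability $1-o(1)$, all $G_{\mathcal I}$ are at most $r+z$, $\phi\le z$ on $\mathcal S$, and all edge increments of $\phi$ are at most $z$ in absolute value. The sum in the statement is then at most
\[
O(e^{6b^2})\,e^{\theta_*(r+3z)}+2e^{c_*/q}e^{\theta_*z}.
\]
Since $\theta_*y_1>c_*$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Fix a vertex $o$ of $T_0$. Condition on $(T_n,X_n)$, and suppose that the event of Lemma~\ref{lem:left} holds. Re-root $T_n$ at $X_n$. The free field becomes $\phi-\phi(X_n)$, and some edges exchange their endpoints. With probability $1-o(1)$, $\phi(X_n)$ and all edge increments are $o(1/q)$. So the conclusion of Lemma~\ref{lem:free} also holds for the re-rooted tree.

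Restart the clocks and define $L$ with $t=q^{-3/2}$. Fix $y\in(y_1,y_*)$. By Lemma~\ref{lem:small}, the sure progeny of $(e,a)$ is infinite with probability $\chi(a)\le e^{\theta_*(\sqrt a-y/q)}\one\{a>0\}$. By \eqref{dom}, with probability $1-o(1)$,
\[
\sum_e\chi(L(e^-))\le e^{(\theta_*(y_1-y)+o(1))/q}\to0 .
\]
By \eqref{comp}, all these sure progenies are finite with probability $1-o(1)$. Since $p_m\le q$ for $m\ge n$, (F2) shows that the walker then makes only finitely many steps before $X_n$ gains local time $t$.

The distance from $X_n$ to $o$ is at most $2H$. Excursions on $T_n$ from $X_n$ that reach $o$ thus occur at rate at least $1/(2H)$ in the local time of $X_n$. Hence $\Pd(L(o)=0)\le e^{-t/(2H)}\to0$.

So the probability that $o$ is visited at some time $m\ge n$ tends to one, and $o$ is almost surely visited infinitely often. The Markov property extends this to vertices born later. \qed

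\section{Above the critical rate: transience and the rate of escape}\label{sec:trans}

\begin{proposition}\label{prop:fast}
Let $\Lambda\ge1$ and $\eta,A>0$. There is $C$ such that the following holds for small $q$. If $n\ge3$ and $\Lambda q\ge p_1\ge\dots\ge p_n\ge q$, then from any initial state, with probability at least $1-n^{-A}$,
\[
n\le(\log n)^C\,e^{(c_*+\eta)/q}\,\bigl(|T_0|+H_n\bigr).
\]
\end{proposition}

The idea is that a progeny which the walker has left cannot be much larger than $e^{c_*/q}$, whatever its type. We prove this with one supermartingale, built from two test functions.

\subsection{Two test functions}

Fix an absolute constant $\bar\theta$ with $\int_0^\infty e^{\bar\theta t}\mu_{y_*/2}(dt)>1$. Take $\delta>0$ with $\Lambda\delta\le y_*/2$ and $\bar\theta\delta\le\eta/4$, and put $y_\pm=y_*\pm\delta/2$. For $\epsilon_1>0$ define
\[
\vartheta(y)=(1+\epsilon_1)\frac{\theta(y\wedge y_-)}{2(y\wedge y_-)},\qquad I(y)=\int_0^y2s\vartheta(s)\,ds .
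\]
Since $\theta(y)/(2y)=1+e^{\theta(y)^2/4}$, the function $\vartheta$ is continuous and non-decreasing on $[0,\infty)$, and $I$ is convex. By \eqref{cstar}, we can take $\delta$ and then $\epsilon_1$ so small that $I(y_+)\le c_*+\eta/4$ and $(1+\epsilon_1)\theta(y_-)<\theta_*$. Then $yF(2y\vartheta(y))<1$ on $(0,y_-]$, and $\vartheta(0)>2$. By compactness there is $\epsilon\in(0,1/4)$ such that
\begin{equation}\label{strict}
(1+3\epsilon)\bigl(1+e^{y^2\vartheta(y)^2}\bigr)\le\vartheta(y)\qquad\text{for }0\le y\le y_- .
\end{equation}
Let $K$ be the least integer with $(1+\epsilon)^K>\Lambda$, so that $q_1\le\Lambda q$. Window $j$ consists of the steps $m\le n$ with $q_j\le p_m<(1+\epsilon)q_j$.

A non-zero type is \emph{warm} if $d(x)\le\delta/q$, and \emph{cold} otherwise. A warm type has $Y(x)\ge y_*/2$. A cold type has $Y(x)\le y_-$ and $|x|\le(2y_+/q)^2\le q^{-2}$. If $x$ is cold, so is $x^s$ for $s<|x|$. Put
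\[
\psi_j(x)=\exp\Bigl\{\frac{I(q_jR_j(x))}{q_j}+I(y_+)\Bigl(\frac1q-\frac1{q_j}\Bigr)\Bigr\}.
\]
Let $\psi(x)=\psi_j(x)$ if $x$ is cold with first non-zero coordinate $j$, and $\psi(x)=0$ if $x$ is warm. On cold types, $1\le\psi\le\Psi:=e^{(c_*+\eta/4)/q}$.

\begin{lemma}\label{lem:psi}
For small $q$ and every cold type $x$, $(1+\epsilon)\cM\psi(x)\le(1-\epsilon)\psi(x)$.
\end{lemma}

\begin{proof}
We have $\log\psi_j(x)=q^{-1}\Theta_j(q^2x)$, where $\Theta_j$ does not depend on $q$ and is $C^1$ with bounded gradient. Explicitly,
\[
\nabla\log\psi_j=q_j\,\vartheta(q_jR_j)\,\nabla R_j^2 .
\]
By \eqref{laplace}, $q(\Gamma x-x)$ has bounded exponential moments of any fixed order when $|x|\le q^{-2}$. We may therefore replace $\log\psi_j$ by its linearization at $x$, with an error $o(1)$ in the expectation of $\psi_j(\Gamma x)/\psi_j(x)$. By \eqref{laplace} and \eqref{grad}, uniformly over cold $x$,
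\begin{equation}\label{onestep}
\Ed\psi(\Gamma x)\le\Ed\psi_j(\Gamma x)=\bigl(e^{Y(x)^2\vartheta(Y(x))^2}+o(1)\bigr)\psi(x).
\end{equation}

Inside the intervals, $s\mapsto\psi(x^s)$ has derivative $-q_{j(s)}\vartheta(Y(x^s))\psi(x^s)$. Its jumps are downward. Indeed, the definition of $R_j$ gives
\[
q_{j+1}R_{j+1}\le\frac{q_{j+1}}{q_j}\,q_jR_j+\Bigl(1-\frac{q_{j+1}}{q_j}\Bigr)y_+ ,
\]
so $\psi_{j+1}\le\psi_j$ by convexity of $I$. Hence
\[
\int_0^{|x|}q_{j(s)}\vartheta(Y(x^s))\psi(x^s)\,ds\le\psi(x).
\]
Together with \eqref{mean}, \eqref{strict} and \eqref{onestep}, this gives $\cM\psi\le(1+o(1))\psi/(1+3\epsilon)$.
\end{proof}

For the second test function, take a continuous $h:\R\to[0,\bar\theta]$ that equals $0$ on $(-\infty,0]$ and $\bar\theta$ on $[\delta/(8\Lambda),\infty)$. Set
\[
w(x)=w_0\exp\Bigl(-\frac1q\int_0^{qd(x)}h\Bigr)\one\{x\text{ is warm}\}.
\]
If $qd(x)\le\delta/(4\Lambda)$, then $Y(x)\ge y_*+\delta/4$. In this case Lemma~\ref{lem:branch} applies with $J=\R$, $y=y_*+\delta/4$ and $\theta=h(qd(x))$. For the other warm types it applies with $J=(0,\infty)$, $y=y_*/2$ and $\theta=\bar\theta$. So, for suitable $w_0,\gamma>0$, every warm $x$ satisfies
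\begin{equation}\label{warm}
\Ed\exp\Bigl(-\sum_{\text{sure}}w(x')\Bigr)\le e^{-(1+\gamma)w(x)},\qquad w(x)\ge w_0e^{-\eta/(4q)} .
\end{equation}

Let $\lambda=e^{-(c_*+3\eta/4)/q}$, $\lambda'=\epsilon\lambda/4$ and $\varphi=\lambda\psi-w$. Note that $\lambda\Psi=e^{-\eta/(2q)}$.

\begin{lemma}\label{lem:phi}
For small $q$ and every type $x\neq0$,
\[
\Ed\exp\Bigl(\lambda\sum_{\mathrm{possible}}\psi(x')-\sum_{\mathrm{sure}}w(x')\Bigr)\le e^{\varphi(x)-\lambda'} .
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of possible offspring of cold type, and let $Z=\sum_{\text{possible}}\psi(x')\le\Psi N$. A cold upward offspring is born at a point of $\alpha_e$ within $q^{-2}$ of $|x|$. For a cold downward offspring $(e,k,\downarrow)$, the point $\beta_e(k-1)$ is within $q^{-2}$ of the last point of $\beta_e$ that is used. So $N$ is a sum of two variables, each dominated by $\mathrm{Poisson}(q^{-2})$. Hence
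\[
\Ed[e^{\lambda Z};N>q^{-3}]\le\Ed[e^{N/4};N>q^{-3}]\le e^{-1/q^2}.
\]
On $\{N\le q^{-3}\}$ we have $\lambda Z\le q^{-3}e^{-\eta/(2q)}$.

If $x$ is cold, drop the terms $w(x')$. By Lemma~\ref{lem:psi} the expectation is at most $1+(1-\epsilon/2)\lambda\psi(x)+e^{-1/q^2}$. This is enough, since $\psi(x)\ge1$. If $x$ is warm, the expectation is at most
\[
\exp\bigl(q^{-3}e^{-\eta/(2q)}-(1+\gamma)w(x)\bigr)+e^{-1/q^2}.
\]
This is enough by the lower bound on $w(x)$ in \eqref{warm}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fast}}

We may assume that $|T_0|\le n$ and $n\ge e^{c_*/q}$, since otherwise there is nothing to prove. We work on the event of Lemma~\ref{lem:crude} with $A+1$ in place of $A$, where now $\ell=O(\log^2n)$.

\emph{Step 1: a fixed type.} Let $f$ be the edge born at a given step, if there is one, and give it a deterministic type $x\ne0$. Let $\mathcal A$ be the part of its progeny born by time $n$. Call $(f,x)$ \emph{compatible} if every edge of $\mathcal A\setminus\{f\}$ is a possible offspring, and every sure offspring of an edge of $\mathcal A$ belongs to $\mathcal A$. We claim that
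\begin{equation}\label{tail}
\Pd\bigl((f,x)\text{ is compatible},\ |\mathcal A|\ge M\bigr)\le e^{1-\lambda'M}.
\end{equation}

List $\mathcal A$ as $f_1=f,f_2,\dots$ in order of birth, stopping before the first later edge that is not a possible offspring. Let $\mathcal G_i$ be generated by the data of $f_1,\dots,f_i$ and of all labels outside the progeny of $f$. The existence, label and type of $f_{i+1}$ are $\mathcal G_i$-measurable, and its data are independent of $\mathcal G_i$.

Put $W_0=\varphi(x)\le1$. For $i\ge1$ let $W_i$ be the total weight of the possible offspring of $f_1,\dots,f_i$ that are not among these edges. Here a sure offspring has weight $\varphi$, and any other possible offspring has weight $\lambda\psi\ge\max\{\varphi,0\}$. By Lemma~\ref{lem:phi}, $\exp(W_i+\lambda'i)$, stopped at the end of the list, is a supermartingale. If $(f,x)$ is compatible, no sure offspring remains at the end, so the final value of $W_i$ is non-negative. This proves \eqref{tail}.

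\emph{Step 2: all types.} Let $B=A+3$. Consider the types whose partial sums $x_1+\dots+x_j$ lie in $n^{-B}\mathbb Z\cap[0,\ell+1]$. There are at most $n^{(B+2)K}$ of them. Take $M=C_1\log n/\lambda'$ with $C_1$ large. By \eqref{tail}, outside an event of probability $n^{-A-1}$, every compatible pair with such a type has $|\mathcal A|\le M$.

There are at most $4n$ clocks in use at the end of a window. So, outside an event of probability $4Kn^{1-B}$, at the end of each window no clock is within $n^{-B}$ of its next ring.

Call an edge \emph{special} if it belongs to $T_0$, or if its progeny contains an edge of the path from the root to the walker at the end of some window. Let $f$ be a born edge that is not special. By (F1), it is compatible with its vector of true ages. Round the partial sums of this vector up to the grid. By the previous paragraph, no ring of a born edge moves to another interval, so $f$ is still compatible. Its born progeny therefore has at most $M$ edges. If the vector is zero, this is trivial.

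\emph{Step 3: counting.} Trace the genealogy backward from an edge $e$ on one of the $K$ paths. We pass through a chain of upward offspring at $e^-$, and then reach either an edge of $T_0$ or the path edge above $e^-$. By Lemma~\ref{lem:crude}(b), there are at most $|T_0|+K\ell H_n$ special edges. Each has at most $\ell$ born offspring. Every other edge lies in the progeny of a non-special offspring of a special edge. Since each edge is crossed at most $\ell$ times,
\[
n\le\ell\,(|T_0|+K\ell H_n)(1+\ell M).
\]
As $M=O(e^{(c_*+\eta)/q}\log n)$, the proposition follows. \qed

\subsection{Proofs of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:rate}}

If $p_n\not\to0$, the walker is ballistic by \cite[Theorem 1.3]{IRVZ}. So assume that $p_n\to0$, and that $p_n\log n\ge c'>c_*$ for large $n$. Fix $0<a<1-c_*/c'$ and $k>1/a$. Write $m^\flat=\lfloor m^{1/k}\rfloor$, and call $m$ \emph{regular} if $p_{m^\flat}\le k^2p_m$.

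For regular $m$, apply Proposition~\ref{prop:fast} to the steps between $m^\flat$ and $m$, with $q=p_m$, $\Lambda=k^2$, $A=2$ and small $\eta$. Here $|T_{m^\flat}|=O(m^{1/k})=o(m^a)$, and re-rooting changes the height by at most this amount. Also $e^{(c_*+\eta)/q}\le m^{(c_*+\eta)/c'}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{regular}
H_m\ge m^a\qquad\text{for all large regular }m .
\end{equation}

If the first $i$ terms of $n,n^\flat,n^{\flat\flat},\dots$ are all irregular, then $k^{2i}p_n\le1$, so $k^i\le\sqrt{\log n/c'}$. Hence there is a regular $m\le n$ with $\log m\ge\sqrt{c'\log n}-O(1)$. By \eqref{regular}, $H_n$ grows faster than any power of $\log n$. Lemma~\ref{lem:crude}(c), with $q=p_n$, shows that almost surely
\begin{equation}\label{tip}
H_n-O(\log^3n)\le|X_n|\le H_n .
\end{equation}
This proves Theorem~\ref{thm:main}(ii).

Now let $p_n\log n\to c$. If $c>c_*$, all large $m$ are regular. Letting $c'\uparrow c$ in \eqref{regular} and using \eqref{tip} gives the lower bounds in Theorem~\ref{thm:rate}.

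For the upper bound when $c\ge c_*$, put $a=(c_*-2\eta)/c$. Cut time into consecutive blocks, where a block starting at $m$ has length $\lceil m^a\rceil$. For large $m$, Proposition~\ref{prop:slow} applies to this block with $q=p_{2m}$ and $A=3c$. So, almost surely, each late block increases the height by $O(\log m)$. There are $O(n^{1-a})$ blocks before time $n$, and $\eta$ is arbitrary. The case $c<c_*$ is Corollary~\ref{cor:height}. \qed

\section{The speed in i.i.d.\ environments}\label{sec:speed}

\subsection{Proof of Theorem~\ref{thm:speed}}

Fix a small $\eta>0$ and let $n=\lfloor e^{(c_*-\eta)/p}\rfloor$. By Proposition~\ref{prop:slow} with $A=1$, the expected increase of the height in $n$ steps is at most $C/p+1$, from any state. Hence $v(p)\le(C/p+1)/n$.

For the lower bound, start from a single edge $f_0$. Let $Z$ be the last time $t$ with $|X_t|\le1$, and put $N=e^{(c_*+2\eta)/p}$. Let $t\ge N$. Outside an event of probability $2t^{-4}$, Lemma~\ref{lem:crude}(c) and Proposition~\ref{prop:fast} show that $|X_t|\le1$ implies $t\le(\log t)^Ce^{(c_*+\eta)/p}$. This inequality is false for small $p$. Therefore $\Ed[Z;Z\ge N]\le1/4$.

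For each edge $f$, the data of its progeny define a copy of this process, and hence a copy $Z_f$ of $Z$. The variable $Z_f$ is independent of the walk up to the birth of $f$. The steps that the walker makes along the progeny of $f$ are an initial segment of this copy.

Let $f_1,\dots,f_{|X_n|}$ be the path from the root to $X_n$. Assign each step $m\le n$ to the lowest vertex of this path that is equal to or above $X_m$. The walker visits that vertex at some time in $[m,n]$. So at most $Z_{f_i}$ steps are assigned to $f_i^+$, and at most $Z_{f_0}$ to the root. Consequently
\[
n\le N(|X_n|+1)+2\sum_{f\in T_n}Z_f\one\{Z_f\ge N\}.
\]
Taking expectations gives $n\le N(\Ed|X_n|+1)+(n+1)/2$. Hence $v(p)\ge1/(2N)$. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

Let $r=e^{-0.23/p}$. At each step, add a \emph{burst} of $M$ leaves with probability $r$, and otherwise add $\Ber(p)$ leaves. This law $Q$ dominates $\Ber(p)$. We bound $\Ed[H_n-H_0]$ for fixed $n$, uniformly over initial states and choices of the root.

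Bursts divide time into cycles of geometric length. Suppose that $v\notin T_0$ has received a burst. Up to time $n$, at most $n+1$ of its neighbors are not unvisited leaves. So, outside an event of probability $n(n+1)/M$, every jump from such a vertex goes to an unvisited leaf. A cycle that starts at $v$ then consists of excursions into unvisited leaves of $v$.

Until the next burst, such an excursion is a $\Ber(p)$ process. The edges it creates lie in the sure progeny of one edge, whose type is a standard exponential. Apply Lemma~\ref{lem:small} with $q=p$, $\theta_*y=0.475$ and $D=\lceil p^{-2}\rceil$. The excursion goes farther than $D+1$ from $v$ with probability at most $s=e^{-0.47/p}$. Given the burst times, the expected depth gained during such a cycle of length $\tau$ is thus at most $D+1+s\tau^2$. Moreover $\Ed\tau^2\le2/r^2$.

Consider a time at which the walker attains its largest depth up to time $n$, and its last visit to $T_0$ before then. Between these two times, all bursts occur outside $T_0$, and the first comes within the longest gap between bursts. This gap has mean $O(r^{-1}\log n)$. Therefore
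\[
\Ed[H_n-H_0]\le O(r^{-1}\log n)+nr\bigl(D+1+2s/r^2\bigr)+n^2(n+1)/M .
\]
By the Markov property, $v(Q)$ is at most the right side divided by $n$. For small $p$ we have $r(D+1)+2s/r\le\frac12e^{-0.22/p}$. Choosing $n$ and then $M$ large gives $v(Q)\le e^{-0.22/p}$. By Theorem~\ref{thm:speed}, $v(p)\ge e^{-0.18/p}$ for small $p$. \qed

\section{Final comments}\label{sec:final}

\subsection{The critical case}
We do not decide recurrence when $p_n\log n\to c_*$. At $y_*$ the two roots of $yF(\theta)=1$ merge. By analogy with branching random walks near an absorbing barrier, we expect a correction of order $p^{-1/3}$ to $c_*/p$, and recurrence for $p_n=c_*/\log n$.

\subsection{Monotonicity}
Theorem~\ref{thm:mono} rules out monotonicity of the speed in the stochastic order. It does not decide whether $v(p)$ increases with $p$. It does show that a proof cannot rely only on the presence of more leaves.

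\subsection{Other step parameters}
If leaves can be added only every $s$ steps, with $s$ odd, we expect the threshold $p_n\log n=sc_*$. The progenies are then no longer independent, because the walker carries the time modulo $s$ from one to another.

\end{document}
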